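\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{{\bf P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title[Pieri-type formulas via split rational equivalence]
{Pieri-type formulas on classical flag varieties via split rational equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pieri-type formula expands the product of a Schubert class and a special
Schubert class. On a Grassmannian, Sottile realized this expansion by a chain
of explicit deformations. We realize it by one explicit deformation on every
flag variety of every split classical group, over any field of characteristic
different from 2. The limit has multiplicities, which are powers of 2, but
normalizing the family separates each multiple Schubert variety into reduced
copies defined over the ground field. It follows that on these varieties every
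Schubert problem with at most two non-special conditions can have all of its
solutions real.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a flag variety of a classical group. A special Schubert variety
$\Omega_L$ consists of the flags whose $k$-dimensional member meets a given
subspace $L$ non-trivially. For a Schubert variety $X_w$, a Pieri-type formula
determines the coefficients in
\begin{equation}\label{eq:pieri}
[X_w]\cdot[\Omega_L]\ =\ \sum_u c_w^u\,[X_u].
\end{equation}
When $X$ is a Grassmannian, Sottile~\cite[Theorem~3.6]{So1} proved this formula
with a chain of explicit deformations, whose length grows with the codimension
of $\Omega_L$. All cycles in his chain are multiplicity-free. This property
allows one to follow individual solutions of an enumerative problem through the
deformations without extending the ground field.

Vakil~\cite{V1} extended the theorem to arbitrary products on Grassmannians,
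and Coskun~\cite{Co} to two-step flag varieties. On the remaining flag
varieties of type $A$, the coefficients in (\ref{eq:pieri}) are still 0 or
1~\cite{LS,So2}, so general arguments give a multiplicity-free
degeneration~\cite{Hi,So3,Br}. For symplectic and orthogonal groups the
coefficients are powers of 2~\cite{HB,PR,BS,BKT}, and a new difficulty appears.
The branches of a family that converge to a multiple Schubert variety may be
ramified, or conjugate over the ground field. This happens for natural
families: osculating flags lead to problems on the Lagrangian Grassmannian with
no real solutions~\cite{So4}. Formulas for the coefficients, such as the recent
nonnegative formula of Spink and Tewari~\cite{ST}, do not address this
difficulty.

Call a degeneration {\em split} if, after normalizing the family, each
component of the special fibre has multiplicity one and maps birationally onto
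its image. A multiplicity-free degeneration is split. Our main result,
Theorem~\ref{thm:main}, is the following.

\medskip
{\em Let $X$ be any flag variety of a split classical group over a field $\kk$,
of characteristic different from $2$ in types $B$, $C$, and $D$. For each kind
of special Schubert variety there is an explicit rational curve $t\mapsto L_t$,
defined over $\kk$, such that for every $w$ the family $X_w\cap\Omega_{L_t}$ is
a split degeneration of a generically transverse intersection to
$\sum_u c_w^uX_u$.}
\medskip

Thus one deformation replaces the chain, and the same curve serves for all $w$.
Some restriction on the characteristic is necessary (Appendix~A). The curve is
given by formulas in parameters that must be sufficiently separated; we do not
bound the separation.

Split degenerations have the enumerative consequences of multiplicity-free
ones. In Appendix~B we show that a Schubert problem on $X$ with two arbitrary
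and any number of special conditions can have all of its solutions real, or all
of them $p$-adic. Earlier reality theorems cover Grassmannians~\cite{V2,MTV},
maximal orthogonal Grassmannians~\cite{Pu}, and, on flag varieties of type $A$,
divisors~\cite{So4} or at most three special conditions~\cite{So3}. Our theorem
makes no assertion about products of two non-special classes, or about
exceptional groups.

In \S\ref{sec:geometry} we show that the $k$-planes in a Richardson variety
sweep out a complete intersection of linear forms and quadrics, and we
determine the covering by which they do so. This way of studying triple
intersections comes from~\cite{So5,BS,BKT,Ra}, which treat isotropic
Grassmannians and the case of maximal isotropic $k$-planes. Our induction uses
the parameterizations of Deodhar~\cite{De} and Marsh and Rietsch~\cite{MR}. The
main new step is to find one subspace $L$ for which all of these systems of
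quadrics, and all of these coverings, have only rational solutions. We define
$L$ and deduce the theorem in \S\ref{sec:construction}, and we solve the
systems in \S\ref{sec:solving}.

\section{Pieri-type intersections in classical flag varieties}
\label{sec:geometry}

\subsection{Preliminaries}
Let $M=\kk^N$. In type $A$, it has basis $e_1,\dots,e_N$, and $G=GL(M)$. In the
other types, the characteristic is not 2 and the basis is $e_{-n},\dots,e_n$,
where $e_0$ is present only in type $B$. Write $x_a$ for the coordinates. The
set $\cN$ of {\em indices} is $\{1,\dots,n\}$, with $0$ adjoined in type $B$.
For $I\subset\cN$, put
$$q_I\ :=\ \sum_{i\in I}x_ix_{-i}.$$
In types $B$ and $D$, let $G=SO(q_\cN)$. In type $C$, let $G$ be the group
preserving $\sum_{i=1}^n x_i\wedge x_{-i}$.

Let $B$, $B^-$, and $T$ be the upper triangular, lower triangular, and diagonal
subgroups of $G$. A point of $X=G/B$ is a complete flag $V_\bullet$ in $M$. The
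Schubert varieties $X_w$ and $X^u$ are the closures of the cells
$X_w^\circ=BwB/B$ and $X^u_\circ=B^-uB/B$, and their classes form dual bases.
The {\em Richardson variety} $R_w^u=X_w\cap X^u$ is nonempty exactly when
$u\leq w$. It is then geometrically irreducible and normal, of dimension
$\ell(w)-\ell(u)$~\cite{BL}. Since $G/B\to G/P$ is a Zariski locally trivial
bundle with smooth fibres, our theorem for $G/P$ follows from that for $G/B$.

Fix $k,j\geq1$. Let $\delta=1$ if $G$ is orthogonal and $k,j\leq n$, and let
$\delta=0$ otherwise. Assume that $b:=N+1-k-j-\delta$ is positive. For a
$j$-plane $L$, which is isotropic or coisotropic outside type $A$, the {\em
special Schubert variety}
$$\Omega_L\ :=\ \{V_\bullet\mid V_k\cap L\neq\{0\}\}$$
has codimension $b$. In the orthogonal types we require $k,j\neq n+1$. This
loses nothing, since the isotropic vectors of a coisotropic $(n+1)$-plane form
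one or two isotropic $n$-planes. In type $D$, the involution
$\iota\colon e_1\leftrightarrow e_{-1}$ normalizes $B$ and $B^-$ and exchanges
the two families of isotropic $n$-planes. It transfers our results on $V_n$ to
the other family.

\subsection{The variety swept out by a Richardson variety}
For a Richardson variety $R$, define
$$Y\ :=\ \{(V_\bullet,x)\in R\times M\mid x\in V_k\},$$
and let $\pi\colon Y\to Z$ be the projection onto its image $Z\subset M$. This
map is proper, and $\dim Y=\dim R+k$.

A {\em pattern} is a partition of $\cN$ into {\em blocks} and one possibly
empty {\em free part} $\Phi$, together with the following equations. A {\em
large} block $I$, meaning one with at least two elements, has the equation
$q_I=0$. The block $\{0\}$ has the equation $x_0=0$. Any other block $\{i\}$
has one or both of the equations $x_i=0$, $x_{-i}=0$. If it has both, we call
$i$ {\em void}. The zero set of a pattern is a product of a linear space and
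quadric cones of rank at least 3. It is therefore normal, and its codimension
is the number of equations.

\subsection{Theorem}\label{thm:sweep}
{\em In type $A$, the variety $Z$ is a coordinate subspace. In the other types
it is the zero set of a pattern. Moreover:
\begin{enumerate}
\item[(1)] Suppose $G$ is orthogonal. If $k\leq n$, then $\Phi$ is empty and no
void index lies between two elements of a block. If $k\geq n+2$, then
$|\Phi|\geq2$, no index is void, and in type $B$ we have $0\in\Phi$.
\item[(2)] Suppose $\pi$ is generically finite. In types $A$, $C$, and $D$ it
is birational. In type $B$, the field $\kk(Y)$ is generated over $\kk(Z)$ by
square roots of the forms $q_J$, where $J$ runs over certain proper initial
segments of the part containing $0$, called {\em sign sets}. The degree of
$\pi$ is $2^h$, where $h$ counts the sign sets other than $\{0\}$.
\end{enumerate}}

Outside type $B$ there are no sign sets, and $h=0$. The proof, in
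\S\ref{proof:sweep}, computes the pattern and the sign sets by the following
recursion.

\subsection{Lemma}\label{lem:recursion}
{\em Let $R=R_w^u$ be nonempty, let $s$ be a simple reflection with $sw<w$, and
let $U_s\subset B^-$ be its root subgroup.
\begin{enumerate}
\item[(1)] If $u\leq sw$, put $R'=R^u_{sw}$. The action map $U_s\times R'\to R$
is birational.
\item[(2)] Otherwise $su<u$ and $su\leq sw$. Put $R'=R^{su}_{sw}$. Then
$R=sR'$.
\end{enumerate}}

\noindent{\bf Proof:}
Let $P=B\cup BsB$. The map $P\times^BX_{sw}\to X_w$ is surjective, and is an
isomorphism over $X_w^\circ$. Its source is the union of the open set
$U_s\times X_{sw}$ and $s\times X_{sw}$. As $X^u$ is $U_s$-stable, its preimage
in the open set is $U_s\times R^u_{sw}$. If this is nonempty, it meets the
preimage of $X_w^\circ$, which gives (1). If it is empty, then
$s^{-1}R\subset X_{sw}$. The lifting property of the Bruhat order gives $su<u$
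and $su\leq sw$. Then $X^{su}$ is $s$-stable and contains $X^u$, so
$s^{-1}R\subset R'$. The two have the same dimension.
\qed

\subsection{Lemma}\label{lem:reflection}
{\em In the situation of Lemma~\ref{lem:recursion}(2):
\begin{enumerate}
\item[(1)] Every $T$-fixed point $v$ of $R'$ satisfies $sv>v$.
\item[(2)] In types $B$ and $C$, suppose that $s$ exchanges the lines of two
consecutive basis vectors $e_a,e_{a'}$, with $a<a'$. Then either $x_{a'}$
vanishes on $V_k$ for all $V_\bullet\in R'$, or $e_a\in V_k$ for all
$V_\bullet\in R'$.
\end{enumerate}}

\noindent{\bf Proof:}
If $su\leq v\leq sw$ and $sv<v$, then the lifting property gives
$u\leq v\leq sw$, a contradiction. This proves (1).

For (2), embed the Weyl group in $S_N$, which induces its Bruhat
order~\cite[\S8.1]{BB}. Let $\tau$ and $\bar\tau$ be the transpositions
$(a,a')$ and $(-a',-a)$, so that $s=\tau\bar\tau$ or $s=\tau=\bar\tau$. Suppose
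some $v\in S_N$ satisfies $su\leq v\leq sw$ and $\tau v<v$. Lifting gives
$\tau su\leq sw$, and by symmetry $\bar\tau su\leq sw$. Each row of the rank
matrix of $u$ is the corresponding row for $\tau su$ or for $\bar\tau su$.
Hence $u\leq sw$, a contradiction. So $a$ precedes $a'$ in every permutation of
the interval $[su,sw]\subset S_N$.

Let $S$ index a nonzero Pl\"ucker coordinate of $V_k$, where $V_\bullet\in R'$.
The closure of the orbit of $V_\bullet$ under the diagonal torus of $GL(M)$
contains a coordinate flag whose $k$th member is indexed by $S$, and this flag
lies in the interval above. Thus $a'\in S$ implies $a\in S$. If $x_{a'}$ were
nonzero on $V_k$ and $e_a\notin V_k$, we could extend $x_{a'}$ to a basis of
$V_k^*$ by coordinates other than $x_a$, violating this implication. So one of
the two closed conditions in (2) holds at each point of $R'$, and $R'$ is
irreducible.
\qed

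\subsection{Proof of Theorem~\ref{thm:sweep}}\label{proof:sweep}
We induct on $\ell(w)$. For $w=e$, the variety $Z$ is spanned by the first $k$
basis vectors. In type $B$ we then take $\{0\}$ as the only sign set if
$k\geq n+2$, and take none if $k\leq n$. For the inductive step, primes refer
to $R'$. We call the two cases of Lemma~\ref{lem:recursion} a {\em sweep} and a
{\em reflection}. In a sweep, $Z=\overline{U_sZ'}$ and $\kk(Y)=\kk(Y')(t)$,
where $t$ is the coordinate on $U_s$. The map $\pi$ is then generically finite
exactly when $\pi'$ is and $Z\neq Z'$.

In type $A$, a sweep adds $tx_i$ to $x_{i+1}$. Either $Z=Z'$, or $Z$ gains the
coordinate $x_{i+1}$ and $t=x_{i+1}/x_i$. A reflection permutes the
coordinates. This settles type $A$.

\smallskip\noindent{\em Sweeps.}
The group $U_s$ acts in one of the following ways:
\begin{align*}
&\text{(a)} && x_{i+1}\mapsto x_{i+1}+tx_i,\quad
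 x_{-i}\mapsto x_{-i}-tx_{-i-1} && (1\leq i<n),\\
&\text{(b)} && x_0\mapsto x_0+tx_{-1},\quad
 x_1\mapsto x_1-2tx_0-t^2x_{-1} && (\text{type }B),\\
&\text{(c)} && x_1\mapsto x_1+tx_{-1} && (\text{type }C).
\end{align*}
The remaining root subgroup in type $D$ is the conjugate by $\iota$ of (a) with
$i=1$, and $\iota$ preserves the class of patterns. In case (b), put $i=0$.

Let $\theta=x_ix_{-i-1}$ in case (a), and $\theta=x_{-1}$ otherwise. If
$\theta$ vanishes on $Z'$, then at most one coordinate moves. It moves by $t$
times a fixed linear form, and it belongs to a singleton block. Either $Z=Z'$,
or a void index loses one equation and $t\in\kk(Z)$.

Otherwise we work on the $U_s$-stable set $\theta\neq0$. There, the equation of
any block $I$ containing an affected index may be written $q_I=0$, even if $I$
is a singleton. In case (c), $Z=Z'$ if $1$ is free. If it is not, the equation
of its block determines $t$ linearly, and this block joins the free part.

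In cases (a) and (b), the form $q_{\{i,i+1\}}$ is invariant. So $Z=Z'$ if $i$
and $i+1$ lie in the same part. If they lie in different parts $I$ and $I'$,
then eliminating $t$ {\em merges} the two parts. The union is a block if both
were blocks, and is free otherwise. In case (a) the equation for $t$ is linear,
so $t\in\kk(Z)$.

In case (b), the part $I'\ni1$ is a block, by (1). A point $x'$ in the orbit of
$x$ is determined by $x_0'$, and $q_{I'}(x')=0$ reads
\begin{equation}\label{eq:root}
(x_0')^2\ =\ q_{\{0\}\cup I'}(x).
\end{equation}
If $I=\{0\}$, then $x'_0=0$ and $t\in\kk(Z)$. Otherwise both roots of
(\ref{eq:root}) give points of $Z'$, so $U_s\times Z'\to Z$ has degree 2.

In type $B$, update the sign sets at a merge as follows. A sign set containing
$i$ or $i+1$ absorbs the other part being merged, which is a block. Afterwards,
in case (b), adjoin $\{0\}$ as a new sign set. Thus $\{0\}$ is a sign set
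whenever $x_0$ is nonzero on $Z$. If $J'$ becomes $J$, then
$q_{J'}(x')=q_J(x)$. With (\ref{eq:root}), this proves the assertions about
$\kk(Y)$ and its degree. Sign sets remain proper subsets of the part containing
$0$. Sweeps preserve (1), since a merge joins parts at two adjacent indices,
neither of them void.

\smallskip\noindent{\em Reflections.}
A reflection permutes the coordinates up to sign. It also permutes the products
$x_ix_{-i}$, except that the last simple reflection of type $C$ negates
$x_1x_{-1}$.

Call an index $i\geq1$ {\em tied} if it lies in a large block or a sign set of
$Z'$. Then $x_i$ and $x_{-i}$ are nonzero on $Z'$, and neither $e_i$ nor
$e_{-i}$ lies in every $V_k$. Indeed, translation by $te_{\pm i}$ would
otherwise preserve $Y'$, and it adds $tx_{\mp i}$ to $q_J$ when $i\in J$. This
is impossible if $q_J$ is zero or a square in $\kk(Y')$.
Lemma~\ref{lem:reflection}(2) now has two consequences. In type $C$, the product
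$x_1x_{-1}$ is negated only when $1$ is not tied, so $Z$ is always the zero set
of a pattern. In type $B$, if $s$ exchanges a tied index with its neighbour,
then that neighbour is a singleton block.

To preserve (1), it suffices to show that $s$ never exchanges a void index $i'$
with an index $i$ of a large block. In that situation $V_k$ is isotropic and
$e_{\pm i}\in Z'$. So $R'$ has a $T$-fixed point with $e_i\in V_k$ and another
with $e_{-i}\in V_k$. The weights of $\bigwedge^kV_k$ at these points have
$i'$th component $0$ and $i$th components of opposite signs. They pair with the
coroot of $s$ with opposite signs, contrary to Lemma~\ref{lem:reflection}(1).

\smallskip\noindent{\em Sign sets are initial segments.}
Suppose $G$ has type $B$ and $\pi$ is generically finite. A {\em gap} of a set
of indices is the interval strictly between two consecutive elements. Its {\em
hull} is the smallest interval containing it. We claim that every gap of a
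block or a sign set is a union of blocks. Those blocks do not contain $0$, so
the claim implies that sign sets are initial segments.

Reflections preserve the claim, as they exchange a tied index only with a
singleton block. Consider a merge at $i,i+1$. A set containing neither index
has both or neither of them in each gap, so the claim persists for it.

Now let a block or sign set $J$, contained in the part $I$, absorb the block
$I'$. The hull $H$ of $J\cup I'$ is the union of their hulls. If $J$ meets a
gap of $I'$, then $I$ is a block inside that gap, so $0\notin I$ and $J=I$. It
follows that $H\setminus(J\cup I')$ is a union of blocks other than $I$ and
$I'$. Suppose one such block $C$ met two gaps of $J\cup I'$. Then a gap of $C$
would meet $I\cup I'$. It would contain $i$ or $i+1$, hence both, and hence all
of $I\cup I'$. This is impossible because $C\subset H$.
\qed

\section{Construction of split rational equivalences}\label{sec:construction}

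\subsection{Families and split limits}
Let $\cZ\subset{\bf A}^1\times X$ be closed, reduced, and equidimensional, with
every component dominating ${\bf A}^1$. Its limit cycle
$\lim_{t\to0}\cZ_t$ is the push-forward of the divisor of $t$ on the
normalization of $\cZ$. The family is {\em split} if that divisor is a sum of
distinct prime divisors with coefficient 1, each mapping birationally onto its
image. A finite scheme over a field is {\em split} if it is reduced and all of
its points are rational.

\subsection{The subspace $L$}\label{sec:L}
Let $K$ be a field complete for a nontrivial absolute value, such as
${\bf R}$, ${\bf Q}_p$, or $\kk((t))$. Outside type $A$, its characteristic is
not 2, so elements near 1 are squares. Choose nonzero squares in $K$ with
$|a_1|\ll|a_2|\ll\cdots$, meaning that each is sufficiently large in terms of
the preceding ones. Let $\cP_j$ be the space of polynomials
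$f=\sum f_\nu z^\nu$ of degree less than $j$. We define
$L:=\{x(f)\mid f\in\cP_j\}$, with $x(f)$ as follows.

\smallskip\noindent{\em Type $A$.} Let $x_\nu(f)=f(a_\nu)$.

\smallskip\noindent{\em Type $C$.} Take $\epsilon\neq0$ sufficiently small in
terms of $a_1,\dots,a_n$. Put $a_{-i}=-\epsilon^2/a_i$ and
$\zeta_i=a_i+a_{-i}$, and let
$$
x_i(f)=f(a_i),\qquad
x_{-i}(f)=\frac{f(a_{-i})}{(a_{-i}-a_i)\prod_{l\neq i}(\zeta_l-\zeta_i)}
\qquad(1\leq i\leq n).
$$

\noindent{\em Types $B$ and $D$.} For $1\leq\nu\leq N$, put
$c_\nu=\prod_{\mu\neq\nu}(a_\mu-a_\nu)^{-1}$. Then
$(-1)^{\nu-1}c_\nu=\gamma_\nu^2$ for some $\gamma_\nu\in K$. Put
$\xi_\nu=\gamma_\nu f(a_\nu)$, and let
$$
x_0=\xi_1,\ \ x_{\pm i}=\xi_{2i+1}\pm\xi_{2i}\ \ (\text{type }B),
\qquad
x_{\pm i}=\xi_{2i-1}\pm\xi_{2i}\ \ (\text{type }D).
$$
In type $D$ with $j=n$, use $\iota L$ to obtain a member of the other family.

\subsection{Theorem}\label{thm:engine}
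{\em Outside type $A$, the subspace $L$ is isotropic for $j\leq n$ and
coisotropic for $j>n$. In all types, the following hold for every Richardson
variety.
\begin{enumerate}
\item[(1)] If $\dim Z<k+b$, then $Z\cap L=\{0\}$.
\item[(2)] If $\dim Z=k+b$, then the scheme $\PP(Z\cap L)$ is finite and split.
For every sign set $J$, the form $q_J$ takes a nonzero square value at each of
its points.
\end{enumerate}}

\subsection{The curve $L_t$}
Define $\rho(t)\in T$ by $\rho(t)e_a=t^ae_a$. If $\kk=K$ is complete, put
$L_t:=\rho(t)L$.

For an arbitrary field $\kk$, take $K=\kk((t))$ and let the $a_\nu$ and
$\epsilon$ be powers of $t$. In types $A$ and $C$, the subspace $L$ is then
defined over $\kk(t)$. In types $B$ and $D$, we achieve this by truncating, at
a sufficiently high order, its coordinates in an affine space chart of the
variety of isotropic or coisotropic $j$-planes. Put $L_t:=\rho(t^d)L$ with $d$
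sufficiently large.

\subsection{Theorem}\label{thm:main}{\bf [Pieri-type formula]}
{\em For every $w$, the intersection $X_w\cap\Omega_{L_t}$ is generically
transverse for general $t$. The closure $\cZ$ of this family is split over
$\kk$, and
$$\lim_{t\to0}\ X_w\cap\Omega_{L_t}\ =\ \sum_u c_w^u\,X_u,$$
where $u\leq w$ and $\ell(u)=\ell(w)-b$. The coefficient $c_w^u$ is $0$ unless
the map $\pi$ for $R_w^u$ is generically finite. In that case
$$c_w^u\ =\ 2^{\beta+h-\delta},$$
where $\beta$ is the number of large blocks (zero in type $A$), unless
$\delta=1$ and $\beta=0$. In this last situation $Z$ and $L$ are maximal
isotropic subspaces in type $D$, and $c_w^u\in\{0,1\}$ is the parity of
$\dim Z\cap L$, which depends only on their families.}

\smallskip
We deduce this from Theorem~\ref{thm:engine} by way of triple intersections.

\subsection{Lemma}\label{lem:triple}
{\em Over $K$, the intersection $X_w\cap X^u\cap\Omega_L$ is empty if
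$\ell(w)-\ell(u)<b$. If $\ell(w)-\ell(u)=b$, it is transverse and consists of
$c_w^u$ rational points of $X_w^\circ\cap X^u_\circ$, with $c_w^u$ as in
Theorem~\ref{thm:main}.}

\smallskip\noindent{\bf Proof:}
The first assertion follows from Theorem~\ref{thm:engine}(1). Let $R=R_w^u$
have dimension $b$. The projective scheme $R\cap\Omega_L$ misses all smaller
Richardson varieties. So it lies in the affine variety
$X_w^\circ\cap X_\circ^u$, and is finite. It is empty unless $\dim Z=k+b$, that
is, unless $\pi$ is generically finite. Assume this.

The scheme $\PP(Z\cap L)$ is split. Apart from the stated exception, it is a
complete intersection in $\PP L$ of linear forms and $\beta-\delta$ quadrics,
because for $\delta=1$ the relation $q_\cN|_L=0$ makes one quadric redundant.
So it has $2^{\beta-\delta}$ points. In the exceptional case $Z$ is an
isotropic linear space of dimension $N-j$, which forces $N=2n$ and $j=n$, and
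we have $\dim Z\cap L\leq1$.

Let $x\in Z\cap L$ be a nonzero rational vector. The fibre $\pi^{-1}(x)$ is
finite, so $\pi$ is finite over a neighbourhood $Z^\circ$ of $x$. Shrink
$Z^\circ$ so that $q_J$ is a unit on it for each sign set $J$. Since $Y$ and
$Z$ are normal, Theorem~\ref{thm:sweep}(2) shows that $\pi^{-1}(Z^\circ)$ is a
connected component of the finite \'etale cover obtained by adjoining the
$\sqrt{q_J}$. Each $q_J(x)$ is a square, so $\pi^{-1}(x)$ consists of $2^h$
reduced rational points.

Hence $\PP(\pi^{-1}L)$ is split and has $c_w^u$ points. As $\PP(Z\cap L)$ is
finite, the kernel of $V_k\to M/L$ has dimension at most 1 on $R$. So
$\PP(\pi^{-1}L)$ is isomorphic to the degeneracy scheme of this map, which
contains $R\cap\Omega_L$ as a subscheme with the same support. Therefore
$R\cap\Omega_L$ is split. A reduced finite intersection of subvarieties whose
codimensions add up to $\dim X$ is transverse.
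\qed

\smallskip
By the implicit function theorem, the conclusion of Lemma~\ref{lem:triple} is
an open condition on $L$ in the topology of $K$. It therefore survives
truncation.

\subsection{Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:engine}}
Let $D=X_w\cap\Omega_L$. A geometric component of $D$ has some dimension
$e\geq\ell(w)-b$. Its class is nonzero, so it meets some $X^u$ with
$\ell(u)=e$. By Lemma~\ref{lem:triple}, $e=\ell(w)-b$, and the intersection is
transverse at the meeting point. So $D$ is generically transverse, and
$[D]=\sum c_w^u[X_u]$ by duality. Since $T$ preserves $X_w$, the same holds for
$X_w\cap\Omega_{L_t}$.

Fix $u$ with $\ell(u)=\ell(w)-b$, and write $c=c_w^u$. Let $U_u$ be the
intersection of the unipotent radicals of $B$ and $uB^-u^{-1}$. The action
identifies $U_u$ with $X_u^\circ$, and $U_u\times X^u_\circ$ with an open
subset of $X$. By Lemma~\ref{lem:triple}, the projection of $D$ to $U_u$ is
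\'etale at the $c$ rational points over the identity. So there are local
sections $g\mapsto g\,y_i(g)\in D$, where
$y_1(g),\dots,y_c(g)\in X^u_\circ$ are distinct. Put
$g^{(t)}=\rho(t)^{-1}g\rho(t)$. As $t\to0$, this tends to the identity, while
$\rho(t)$ contracts $X^u_\circ$ to the point $uB$. Thus
\begin{equation}\label{eq:branch}
\phi_i(t,g)\ :=\ g\,\rho(t)\,y_i(g^{(t)})\ \in\ \rho(t)D,
\qquad \phi_i(0,g)=guB.
\end{equation}

Let $\kk'=\kk(U_u)$ and let $g\in U_u(\kk')$ be the generic point. When $L$ is
defined over $\kk$, Hensel's lemma interprets (\ref{eq:branch}) as $c$ distinct
arcs ${\rm Spec}\,\kk'[[t]]\to\cZ$. When $L$ is defined over $\kk(t)$, use
$\phi_i(t^d,g)$ instead. For large $d$, this is defined by the implicit
function theorem over $\kk'((t))$, and is congruent to $guB$ modulo $t$.

In either case, the closed point of each arc maps to the generic point of
$\{0\}\times X_u$. The generic point of the arc lies over that of
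${\bf A}^1\times U_u$, so by dimension it maps to a generic point of $\cZ$. The
arc therefore lifts to the normalization, where its closed point is the generic
point of a prime divisor $E_i$ over $X_u$. The local homomorphism
${\mathcal O}_{E_i}\to\kk'[[t]]$ shows that $t$ is a uniformizer along $E_i$,
and that $E_i$ has function field $\kk'$. So this homomorphism is the
completion of ${\mathcal O}_{E_i}$, with coefficient field $\kk'$ given by the
projection to $U_u$. Hence $E_i$ determines the arc, and $E_1,\dots,E_c$ are
distinct.

As $u$ varies, these divisors contribute $\sum c_w^uX_u$ to the limit cycle.
This sum already has the degree of $D$ with respect to an ample class. So the
divisor of $t$ has no other component, and $\cZ$ is split.
\qed

\section{Solving the systems of quadrics}\label{sec:solving}

We now prove Theorem~\ref{thm:engine}. If $Z$ has $r$ equations, then the
hypotheses of its two parts are $r>j-1+\delta$ and $r=j-1+\delta$. In type $A$
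the equations say that $f$ vanishes at $r$ distinct points, and the theorem is
immediate.

\subsection{Two tools}
For $N\geq1$ distinct points $a_\nu$ and
$c_\nu=\prod_{\mu\neq\nu}(a_\mu-a_\nu)^{-1}$, Lagrange interpolation gives
\begin{equation}\label{eq:residue}
\sum_\nu c_\nu\,g(a_\nu)\ =\
(-1)^{N-1}\Big(g_{N-1}+g_N\sum_\nu a_\nu\Big)
\qquad(\deg g\leq N).
\end{equation}
Next, suppose $j-1$ forms define a finite split subscheme of $\PP^{j-1}$. By
the implicit function theorem and B\'ezout's theorem, so do all nearby forms of
the same degrees, and the solutions vary continuously.

In both inductions below, the last point $\sigma$ tends to infinity. For every
other point, $\sigma c_\nu$ tends to the corresponding constant $c'_\nu$ of the
smaller configuration. After rescaling, the equations converge to those of a
smaller system, and the second tool applies. Only finitely many systems are
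needed, so one choice of the $a_\nu$ serves for all of them.

\subsection{Linear systems}
Put $a_0=0$, and form the $c_\nu$ from the $n+1$ points $a_0,\dots,a_n$. For a
polynomial $F$, let $\lambda_I(F)=\sum_{\nu\in I}c_\nu F(a_\nu)$. Partition
$\{0,\dots,n\}$ into blocks and a free part $\Phi$, and declare some singleton
blocks void. Impose $\lambda_I(F)=0$ for every block $I$, and also require the
derivative of $F$ to vanish at $a_\nu$ for void $\nu$. Let $r$ be the number of
equations. The system is {\em regular} if $\Phi\neq\emptyset$ or $r>n$.

\subsection{Lemma}\label{lem:linear}
{\em A regular system has no nonzero solution of degree less than $r$. Its
solution of degree $r$, which is thus unique up to a scalar, is
$\prod_{\nu\ {\rm void}}(z-a_\nu)^2$ times a polynomial whose roots are simple
and lie in $K$.}

\smallskip\noindent{\bf Proof:}
The case $n=0$ is clear. Let $\sigma=a_n\to\infty$ and consider solutions $F$
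of degree at most $r$.

If $r<n$, then the sum of all $\lambda_{\{\nu\}}(F)$ is zero, by
(\ref{eq:residue}). We may then make $\Phi$ a block and any large block free,
without changing the solutions. In this way we arrange that $n$ is not in a
large block and that $\Phi\neq\{n\}$. (If $\Phi=\{n\}$, a large block exists,
because the other $n$ points carry only $r<n$ equations.) Three cases remain.

\smallskip\noindent{\em Case 1: $n\in\Phi$.}
The equations converge to those of the regular system obtained by deleting $n$,
and the assertions follow by continuity.

\smallskip\noindent{\em Case 2: $\{n\}$ is a block with $e\in\{1,2\}$
equations.}
Write $F=(1-z/\sigma)^eH$. The equations on $H$ converge to those of the system
with $n$ deleted. That system is regular, and we are done, unless $e=2$,
$\Phi=\emptyset$, and $r=n+1$.

In this event there are $n-1$ limiting equations on $n$ points, so some block
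is large. By (\ref{eq:residue}), they are equivalent to $H_{n-1}=0$ together
with the regular system in which that block is free. Their solution is unique
and has degree $n-2$. So for large $\sigma$, the solution $F$ is unique and has
degree at least $n$. By (\ref{eq:residue}) its degree is not $n$, so it is $r$.
Thus $H$ has just one root that does not converge to a root of the limit. That
root is simple, and is rational because the others are.

\smallskip\noindent{\em Case 3: $n$ lies in a large block $I$, and $r\geq n$.}
Up to a factor $\pm1+o(1)$, the term $\sigma c_nF(\sigma)$ is
$\sigma^{1-n}F(\sigma)$. So the equation of $I$ converges to $F_r=0$. The other
equations converge to a regular system with free part
$\Phi\cup I\setminus\{n\}$. Hence $F$ is unique, and converges to the solution
$H$ of that system, which has degree $r-1$.

Suppose $F_r=0$ for arbitrarily large $\sigma$. If $r>n$, the term above is
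unbounded while the other terms of $\sigma\lambda_I(F)$ are bounded, which is
absurd. If $r=n$, then $\Phi\neq\emptyset$, and (\ref{eq:residue}) gives
$\lambda_\Phi(F)=0$. Then $H$ solves the regular system in which $\Phi$ is a
block and $I\setminus\{n\}$ is free. This system has $r$ equations, contrary to
the inductive hypothesis. So $F_r\neq0$, and again the one new root is simple
and rational.
\qed

\subsection{Proof of Theorem~\ref{thm:engine} in type $C$}
Put $z'=-\epsilon^2/z$. For $f,g\in\cP_n$ we have
$f(z)g(z')-f(z')g(z)=(z'-z)P(z+z')$ with $\deg P\leq n-2$. The symplectic
pairing of $x(f)$ and $x(g)$ is
$\sum_iP(\zeta_i)/\prod_{l\neq i}(\zeta_l-\zeta_i)$, which vanishes by
(\ref{eq:residue}). So $x(\cP_n)$ is Lagrangian, and $L$ is contained in it or
contains it.

For nonzero $f\in\cP_j$, define the nonzero polynomial $F\in\cP_j$ by
$F(z+z')=f(z)f(z')$. Then $x_ix_{-i}$ is a constant multiple of $F(\zeta_i)$,
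and $F$ has a double root at $\zeta_i$ if $x_i=x_{-i}=0$. So the $r$ equations
of $Z$ imply $r$ linear equations on $F$. Their coefficients differ by
$O(\epsilon^2)$ from those of the regular system with the same blocks and free
part $\Phi\cup\{0\}$. By Lemma~\ref{lem:linear}, there is no solution if
$r\geq j$. This proves (1).

If $r=j-1$, then $F$ is determined up to a scalar. Remove from $f$ and $F$ the
factors prescribed by the singleton blocks. What remains of $F$ has $\beta$
distinct roots $\omega\in K$, each within $O(\epsilon^2)$ of its limit. What
remains of $f$ is obtained by choosing a root of $z^2-\omega z-\epsilon^2$ for
each $\omega$. The discriminant $\omega^2+4\epsilon^2$ is a nonzero square: it
equals $\omega^2(1+o(1))$ if the limit of $\omega$ is nonzero, and
$4\epsilon^2(1+o(1))$ otherwise. So there are exactly $2^\beta$ solutions, all
rational. They are reduced, by B\'ezout's theorem.
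\qed

\subsection{Quadratic systems}
Now form the $c_\nu$ from $a_1,\dots,a_N$, and let
$Q_J(f)=\sum_{\nu\in J}c_\nu f(a_\nu)^2$. Partition $[N]=\{1,\dots,N\}$ into
$r$ blocks and a free part $\Phi$. On $f\in\cP_j$, impose $f(a_\nu)=0$ for each
singleton block $\{\nu\}$, and $Q_I(f)=0$ for each large block $I$. Put
$m=2j-N$. The system is {\em admissible} if it is of one of the two kinds
\begin{enumerate}
\item[(I)] $m\leq0$, \ $\Phi=\emptyset$, \ $r=j\geq1$;
\item[(II)] $m\geq1$, \ $|\Phi|+m\geq2$, \ $r=j-1$;
\end{enumerate}
and if ${\bf Z}$ can be divided into pairs of consecutive integers so that:
\begin{enumerate}
\item[(P1)] $\Phi$ and each large block is the intersection of $[N]$ with a
union of pairs;
\item[(P2)] no singleton block lies between two elements of a block, or above
an element of $\Phi$;
\item[(P3)] if $m\geq1$ and $N$ lies in a large block, then $N$ is the larger
member of its pair.
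\end{enumerate}
A system of kind (I) has a large block, as $N\geq2r$. The equation of any one
large block is then redundant, because $Q_{[N]}=0$ on $\cP_j$. Call a system
{\em exceptional} if $m=2$ and $\Phi=\emptyset$.

A nonempty set $J$ is {\em marked} if it is a proper initial segment of a
block, or a subset of $\Phi$, or if $m=0$ and $J\subset I\setminus\{N\}$, where
$I$ is the block containing $N$.

\subsection{Lemma}\label{lem:quadratic}
{\em An admissible system defines a finite split subscheme of $\PP(\cP_j)$.
Every solution $f$ has degree $j-1$, or degree at least $j-2$ if the system is
exceptional. For every marked set $J$, the value $(-1)^{\max J-1}Q_J(f)$ is a
nonzero square.}

\smallskip\noindent{\bf Proof:}
For $N=0$ we have $j=1$, and there is nothing to prove. Let
$\sigma=a_N\to\infty$ through squares. If $N\notin J$, then $\sigma Q_J$
converges to the form $Q'_J$ of the smaller configuration, while
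$$
\sigma Q_{\{N\}}=(-1)^{N-1}\eta^2,\qquad
\eta=(1+o(1))\,\sigma^{1-N/2}f(\sigma)=\sigma^{m/2}\,(f_{j-1}+o(1)).
$$
In each case below we pass to a system on $[N-1]$, with parameters $j'$ and
$m'$, and write $g$ for the limit of a solution $f$. The smaller system
visibly satisfies (P1), and it inherits (P2). It satisfies (P3) because, when
$N-1$ is paired with $N$ and $m'\geq1$, the point $N-1$ will be a singleton or
free.

The assertion about $Q_J$ follows by continuity whenever $J$ is marked for the
smaller system. It also holds for $J=I\setminus\{N\}$, if $I$ is a large block
containing $N$ and $\eta\neq0$. Indeed, $Q_J=-Q_{\{N\}}$ on solutions, and
$\max J\equiv N-1\pmod 2$ by (P1). These two remarks cover all marked sets,
except those containing $N$ in Case~4.

\smallskip\noindent{\em Case 1: $\{N\}$ is a block, and the system is not
exceptional.}
By (P2), $\Phi=\emptyset$, so $m\leq0$ or $m\geq3$. The equation $f(\sigma)=0$
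converges to $f_{j-1}=0$. Delete $N$, and take $j'=j-1$ and $m'=m-1$. If
$m\neq3$, then $g_{j-2}\neq0$, and $f(\sigma)=0$ forces $f_{j-1}\neq0$. If
$m=3$ and $f_{j-1}=0$, then $0=Q_{[N]}=\pm f_{j-2}^2$ by (\ref{eq:residue}).
With $f(\sigma)=0$, this would give $\deg g\leq j-4=j'-3$, contrary to the
inductive hypothesis.

\smallskip\noindent{\em Case 2: Kind (I), $N$ lies in a large block $I$, and
either $|I|\geq3$ or $m=0$.}
Omit the redundant equation $Q_I=0$. Take $j'=j$ and $m'=m+1$. Make
$I\setminus\{N\}$ free if $m=0$. If $m<0$, make it a block and omit its
equation. The remaining equations converge to those of this smaller system,
which is not exceptional. So $g_{j-1}\neq0$, and hence $f_{j-1}\neq0$ and
$\eta\neq0$.

\smallskip\noindent{\em Case 3: Kind (I), $m<0$, and $I=\{\nu,N\}$ is a block.}
Since $N>2r$, another block has at least three elements. Omit its equation. As
$\nu$ and $N$ have opposite parity, $Q_I$ is a product of two linear forms over
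$K$. Each converges to the equation $f(a_\nu)=0$, since $\eta\to0$. Make
$\{\nu\}$ a block, and take $j'=j$ and $m'=m+1$. By (P1), $\nu$ is $1$ or
$N-1$, so (P2) persists. Each linear factor now gives a split scheme. On both
schemes $g_{j-1}\neq0$, so $\eta\neq0$, and they are disjoint.

\smallskip\noindent{\em Case 4: Kind (II), and $N\in\Phi$.}
Delete $N$, and take $j'=j$ and $m'=m+1$. The equations converge to those of
the smaller system. If it is not exceptional, then $g_{j-1}\neq0$ and
$\eta\to\infty$. So $Q_J=(1+o(1))Q_{\{N\}}$ whenever $N\in J$, as required.

If it is exceptional, then $m=1$ and $\Phi=\{N\}$. On solutions,
$Q_{\{N\}}=Q_{[N]}=(-1)^{N-1}f_{j-1}^2$. If this were zero, then
$f_{j-1}=f(\sigma)=0$. That would give $\deg g\leq j-3$, contrary to the
inductive hypothesis.

\smallskip\noindent{\em Case 5: Kind (II), $N$ lies in a large block $I$, and
the system is not exceptional.}
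By (P3), $N-1\in I$. Use $f_0,\dots,f_{j-2}$ and $\eta$ as coordinates on
$\cP_j$. In these coordinates,
\begin{equation}\label{eq:top}
f_{j-1}\ =\ (1+o(1))\,\sigma^{-m/2}\eta-\sigma^{-1}(f_{j-2}+o(1))
\ \longrightarrow\ 0.
\end{equation}
Put $I^-=I\setminus\{N\}$, and take $j'=j-1$ and $m'=m-1$. Make $\Phi\cup I^-$
free if $m\geq2$. If $m=1$, then $\Phi\neq\emptyset$; make $\Phi\cup I^-$ a
large block and omit its equation. The limiting equations are those of this
smaller system on $g\in\cP_{j-1}$, together with
$$\eta^2\ =\ (-1)^NQ'_{I^-}(g).$$

We claim that the right side is a nonzero square. If $m\geq2$, this holds
because $I^-$ is marked and has maximum $N-1$. If $m=1$, then
$Q'_{I^-}(g)=-Q'_\Phi(g)$. Here $\Phi$ is marked, as $m'=0$ and $N-1\in I^-$,
and $\max\Phi\equiv N\pmod2$ by (P1) and (P3). This proves the claim. So the
limiting scheme is split, with $\eta\neq0$ at every point.

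If $m\geq3$, then $g_{j-2}\neq0$ and (\ref{eq:top}) give $f_{j-1}\neq0$. If
$m\leq2$, then $\Phi$ is nonempty and marked, so $Q_{[N]}(f)=Q_\Phi(f)\neq0$.
Again $f_{j-1}\neq0$, by (\ref{eq:residue}).

\smallskip\noindent{\em Case 6: The system is exceptional.}
Here $N=2r$, so there is a large block. Choose one, containing $N$ if possible,
and replace its equation by $Q_{[N]}=0$. With $A=\sum a_\nu$, this reads
$$f_{j-1}\,(2f_{j-2}+Af_{j-1})\ =\ 0.$$
The first factor gives a system of kind (I) on $\cP_{j-1}$ with $m=0$, which
falls under Case~1 or Case~2. For the second factor, write
$f=p-2p_{j-2}z^{j-1}/A$ with $p\in\cP_{j-1}$. Then $f(a_\nu)\to p(a_\nu)$ for
$\nu<N$, and $\sigma^{2-j}f(\sigma)\to-p_{j-2}$. So the limiting equations on
$p$ are the same as for the first factor, and $f(\sigma)\neq0$ if $N$ lies in a
large block. Thus both schemes are split, and the assertion about marked sets
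holds on both.

Solutions for the first factor have $f_{j-2}\neq0$. So the two schemes are
disjoint, and every solution has degree at least $j-2$.
\qed

\subsection{Proof of Theorem~\ref{thm:engine} in types $B$ and $D$}
Each index $i\geq1$ corresponds to a pair of points, and $x_ix_{-i}$ is the
form $Q$ of that pair. The index $0$ corresponds to the point $1$, and
$x_0^2=Q_{\{1\}}$. So $q_\cN=Q_{[N]}$. By (\ref{eq:residue}), $x(\cP_n)$ is
isotropic and its orthogonal complement is $x(\cP_{N-n})$. This proves the
first assertion.

Convert the pattern of $Z$ into a partition of $[N]$. A void index gives two
singletons, and every other block gives the block of all corresponding points.
If $k\geq n+2$, then $L$ is isotropic, so $q_\Phi$ vanishes on $Z\cap L$; in
this case make the points of $\Phi$ one more block. We obtain a system with no
free part and $\bar r$ blocks, where $\bar r=r$ if $k\leq n$ and
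$\bar r=r+1$ otherwise. It satisfies (P1) and (P3), and it satisfies (P2) by
Theorem~\ref{thm:sweep}(1). Its zero scheme contains $\PP(Z\cap L)$ as a closed
subscheme, since we have only replaced some linear equations $x_{\pm i}=0$ by
$x_ix_{-i}=0$.

In part (2) of the theorem, either $j\leq n$ and $\bar r=j$, or $j\geq n+2$ and
$\bar r=j-1$. The system is admissible of kind (I), or of kind (II) with
$m\geq3$. A sign set becomes a proper initial segment of a block, with odd
maximum. So Lemma~\ref{lem:quadratic} gives (2).

In part (1), $\bar r$ exceeds these values. If $2\bar r\leq N$, then $j\leq n$.
The system on $\cP_{\bar r}$ is of kind (I), so its solutions have degree
$\bar r-1\geq j$. If $2\bar r>N$, the system on $\cP_{\bar r+1}$ is of kind
(II) and not exceptional, so its solutions have degree $\bar r\geq j$. In
neither case does a solution lie in $\cP_j$.
\qed

\section*{Appendix A: A conic degenerating to a double line}

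Let $X$ be the quadric $x_0^2+x_1x_{-1}+x_2x_{-2}=0$, and let $X_w$ be the cone
$x_2=0$. Take $L=v^\perp$, where $v$ is isotropic with $v_2=1$ and
$v_{-1}\neq0$. In the chart $x_{-1}=1$, the conic $X_w\cap\Omega_{\rho(t)L}$ is
$$v_{-1}x_0^2-2v_0tx_0-v_1t^2\ =\ t^3x_{-2}.$$
Its limit is twice the line $x_0=x_1=x_2=0$. Substituting $x_0=tz$ normalizes
the family:
$$v_{-1}z^2-2v_0z-v_1\ =\ tx_{-2}.$$
So the family is split exactly when $v_0^2+v_1v_{-1}$ is a nonzero square.
General position is therefore not enough, even over ${\bf R}$.
Theorem~\ref{thm:engine} meets all conditions of this sort simultaneously.

In characteristic 2, no curve $L_t$ gives a split family in this example. If
one did, a general hyperplane $c^\perp$, with $c$ isotropic, would meet the
nearby conics transversally. But every such hyperplane contains $e_0$. So it
meets the plane of the conic in a line through $e_0$, on which the quadratic
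form is the square of a linear form over the algebraic closure.

\section*{Appendix B: Real and $p$-adic Schubert problems}

The following argument is the Schubert induction of~\cite{So4,V2}, with the
branches (\ref{eq:branch}) taking the place of a multiplicity-free limit.

\medskip\noindent{\bf Theorem B.1.}
{\em Let $K$ be as in \S\ref{sec:L}, for example ${\bf R}$ or ${\bf Q}_p$. On a
flag variety of a split classical group, fix any list of kinds of special
Schubert variety, of codimensions $b_1,\dots,b_l$. There are subspaces
$L_1,\dots,L_l$ defined over $K$ such that, for all $u$ and $w$, the
intersection
$$X_w\cap X^u\cap\Omega_{L_1}\cap\cdots\cap\Omega_{L_l}$$
is empty if $\ell(w)-\ell(u)<\sum b_i$, and is transverse with all points
$K$-rational if $\ell(w)-\ell(u)=\sum b_i$.}

\medskip\noindent{\bf Proof:}
By taking minimal coset representatives, it suffices to treat $G/B$. The case
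$l=0$ is clear. Choose $L_2,\dots,L_l$ by induction, and put
$W=X^u\cap\Omega_{L_2}\cap\cdots\cap\Omega_{L_l}$. Take $L_1=\rho(t)L$, with
$L$ from \S\ref{sec:L} and $t\neq0$ small.

The limit of $X_w\cap\Omega_{L_1}$ is $\sum_vc_w^vX_v$. In the first case of
the theorem it misses $W$, and in the second it meets $W$ in a finite set. By
semicontinuity, the same is true for small $t$.

In the second case, $W$ meets each $X_v$ transversally at rational points of
$X_v^\circ$. Apply the implicit function theorem to the $c_w^v$ maps
(\ref{eq:branch}) near each such point. This gives
$\sum_vc_w^v\,\#(W\cap X_v)$ distinct rational points of
$X_w\cap\Omega_{L_1}\cap W$. That sum is the intersection number. So there are
no other points, and each has multiplicity one, which implies
transversality~\cite[\S8.2]{Fu}.
\qed

\end{document}
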